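# Higher spins, Hopf surfaces and the passage of master fields through the BGM singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized equation for the Weyl zero-form of four-dimensional higher-spin gravity on the whole extended Bañados–Gomberoff–Martinez (BGM) black hole. Its tempered solutions correspond one-to-one to even distributions on a Hopf surface, and all of them are smooth in spacetime, including at the causal singularity. The passage through the singularity is a unitary map, which we compute for every spin and momentum. We then show that these solutions account for all metric-like fluctuations that are smooth on the conformal double of the black hole, except for $s^2$ Coulomb-like modes at spin $s$, which are already regular at the singularity. Finally, we construct a dense set of solutions that lie in an associative star-product algebra at every point, have finite zero-form charges, and extend to exact solutions of Vasiliev's equations in a factorized gauge.

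## 1. Introduction

Can higher-spin fields carry information through a classical singularity? The question is hard to pose in the metric-like formulation, whose wave operators need an inverse metric. Vasiliev's unfolded equations [1] need none. They also collect all curvatures and their derivatives into one master field, which may remain meaningful where its components do not.

A simple four-dimensional test case is the constantly curved black hole of [2,3], in which a circle with warp factor $\xi$ collapses on a spacelike surface. Aros, Iazeolla, Sundell and Yin [4] glued two such black holes into the manifold ${\rm ExtBGM}=AdS_3\times_\xi S^1$. They built fluctuations from star-product eigenfunctions with complex eigenvalues. For one family of modes, they showed that the master field tends to a fibre delta function on a membrane where the component fields diverge. Iazeolla and Sundell [5] matched the scalar field of this family to a Klein–Gordon solution. They argued that the master field should also continue through $\xi=0$, and left this open. The star products of these modes depend on an integration prescription, and obstacles to using them in the nonlinear theory are discussed in [6]. We know of no later treatment of these questions.

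In this paper we shall prove that the continuation exists, for all spins and for a complete set of fluctuations. After setting up the operator formalism in Section 2, we obtain four results.

- **I. Continuation (Section 3).** Every tempered Weyl zero-form given near a trapped circle, or in the exterior, extends uniquely and smoothly to ExtBGM. The solutions are classified by even distributions on a Hopf surface $\mathsf H\cong S^1\times S^3$.
- **II. Transmission (Section 4.1).** Smooth data on $\mathsf H$ give component fields that are smooth for $\xi\neq0$, with no membranes. The component fields solve the unfolded equations across $\xi=0$ as distributions, with no sources. The map from one black hole to the next is unitary and explicit.
- **III. Completeness (Section 4.2).** Every spin-$s$ fluctuation that is smooth on the conformal double of the black hole arises from smooth data on $\mathsf H$, modulo exactly $s^2$ complex modes. The latter are regular on ExtBGM in the ordinary sense.
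- **IV. Star products (Section 5).** Bounded data give bounded operators with finite, conserved zero-form charges. A dense set of data gives elements of the Moyal algebra, and exact solutions of Vasiliev's equations on all of ExtBGM.

Several ingredients are borrowed. Writing the Weyl zero-form as a two-singleton state goes back to Flato and Fronsdal [7], and to [8] in the unfolded setting. Its form in Poincaré coordinates is that of [9]. The rule that we derive for component fields is the higher-spin counterpart of the analytic continuation used by Tolley and Turok [10] for a scalar on compactified Milne space. Sums over images for scalars on these black holes appear in [11]. The trace that we use is Atiyah's [12], and the nonlinear completion uses the factorized ansatz of [13,14].

Three appendices contain the change to the Poincaré frame, a lemma on discretely homogeneous distributions, and the count of the exceptional modes.

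In summary, in a suitable basis of the fibre algebra the holonomy of the black hole is a dilatation of $\mathbb C^2$. Its quotient is compact and smooth, and it is on this quotient that the degrees of freedom live, whether or not the frame field is invertible.

## 2. Oscillators, metaplectic group and singleton kernels

**Oscillator realization.** We use real fibre coordinates $Y=(u,p)\in\mathbb R^2\times\mathbb R^2$ with $[u_i,p_j]_\star=i\delta_{ij}$. With $\sigma_i$ the Pauli matrices and $\epsilon=i\sigma_2$, define

$$\eta=u+\sigma_2p\,,\qquad y=e^{-i\pi/4}\eta\,,\qquad \bar y=y^\dagger .\tag{2.1}$$

Then $[y_\alpha,y_\beta]_\star=2i\epsilon_{\alpha\beta}$ and $[y,\bar y]_\star=0$. The automorphism $\pi:(y,\bar y)\mapsto(-y,\bar y)$ acts on polynomials by $(u,p)\mapsto(i\epsilon p,i\epsilon u)$. The real quadratic polynomials span $\mathfrak{so}(2,3)$. The $\pi$-even ones generate Lorentz transformations, and the $\pi$-odd ones are the transvections

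$$E=\tfrac14(p^2+u^2)\,,\qquad P=\tfrac12\,u\cdot p\,,\qquad P_r=\tfrac14(p\cdot\varsigma_rp-u\cdot\varsigma_ru)\,,\tag{2.2}$$

where $r=2,3$ and $(\varsigma_2,\varsigma_3)=(\sigma_1,\sigma_3)$.

**Symbols.** We rely on the following standard facts [15,16]. Let $\mathcal S$ denote Schwartz space and $\mathcal S'$ the tempered distributions.

- Weyl quantization identifies $\mathcal S'(\mathbb R^4)$ with the continuous operators $\mathcal S(\mathbb R^2)\to\mathcal S'(\mathbb R^2)$, and $\star$ with composition.
- The metaplectic group $Mp(4;\mathbb R)$ acts unitarily on $L^2(\mathbb R^2)$ and smoothly on $\mathcal S$ and $\mathcal S'$. Conjugation by its elements acts on symbols by linear changes of $Y$.
- The operators that preserve $\mathcal S$ continuously, together with their adjoints, form an associative $*$-algebra $\mathcal M$, the Moyal algebra. It contains the polynomials, the metaplectic group and the parity operator $\Pi$.

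We identify operators with their symbols and often omit $\star$.

**Twisted-adjoint action.** The operator

$$(Ff)(b)=\frac1{2\pi}\int d^2u\,e^{-iu\cdot\epsilon b}f(u)$$

is a unitary involution with $FuF=-\epsilon p$ and $FpF=\epsilon u$. Hence $F\pi(Q)F=-Q^{t}$ for every quadratic $Q$, where $t$ denotes transposition. On the metaplectic group we therefore have $\pi(L)=F(L^{-1})^tF$.

Any $\Phi'\in\mathcal S'(\mathbb R^4)$ can be written uniquely as $\hat\psi F$, where $\hat\psi$ has a tempered integral kernel $\psi(a,b)$. The twisted-adjoint action then becomes a tensor product:

$$L^{-1}\,\hat\psi F\,\pi(L)=\hat\psi_LF\,,\qquad \psi_L=(L^{-1}\otimes L^{-1})\psi\,.\tag{2.3}$$

Set $\lambda=a+ib\in\mathbb C^2$. The Weyl symbol of an operator with kernel $\mathcal K$ is $\int d^2v\,e^{-ip\cdot v}\mathcal K(u+\frac v2,u-\frac v2)$. For $\hat\psi F$ this gives

$$\mathcal W\psi=\frac2\pi\int d^4\lambda\,\psi(\lambda)\exp i\Big[\tfrac12\lambda^\dagger\sigma_2\lambda-2\,{\rm Re}\,\lambda^\dagger\sigma_2\eta+\eta^\dagger\sigma_2\eta\Big].\tag{2.4}$$

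This is a Fourier transform between two multiplications by quadratic phases. It is thus an automorphism of $\mathcal S$ and of $\mathcal S'$, and it preserves evenness. We write $\mathbf Q=Q\otimes1+1\otimes Q$. In particular,

$$\mathbf E=\tfrac14(-\Delta_{\mathbb R^4}+|\lambda|^2)\geq1\,,\qquad (e^{i\varphi\mathbf P}\psi)(\lambda)=e^{\varphi}\psi(e^{\varphi/2}\lambda)\,.\tag{2.5}$$

## 3. Unfolded fluctuations on the extended BGM black hole

**The vacuum.** Parametrize $AdS_3$ by $\xi+iX^0=\sqrt{1+\rho^2}\,e^{iT}$ and $X^r=\rho\,\hat n^r$, with $\hat n$ a unit two-vector. The extended black hole of mass $M$ has

$$ds^2=ds^2_{AdS_3}+\xi^2d\varphi^2\,,\qquad\varphi\sim\varphi+\beta\,,\qquad\beta=2\pi\sqrt M\,.$$

Our $\varphi$ and $\xi$ are the $\sqrt M\phi$ and $\xi/\sqrt M$ of [5]. The original black hole is the region $|T|<\pi/2$, where $\xi>0$. The gauge function is [4,5]

$$L=e^{i\varphi P}\,e^{iTE}\,e^{i\,{\rm arcsinh}(\rho)\,\hat n^rP_r}\,,\qquad\Omega=L^{-1}dL\,.\tag{3.1}$$

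The connection $\Omega$ is smooth everywhere. Its holonomies are $e^{2\pi iE}=-\Pi$ and

$$\gamma=e^{i\beta P}\,,\qquad(\gamma f)(u)=q\,f(qu)\,,\qquad q=e^{\beta/2}\,.\tag{3.2}$$

**Tempered Weyl zero-forms.** By a tempered Weyl zero-form we mean a weakly $C^1$ map $\Phi$ from spacetime to the even elements of $\mathcal S'(\mathbb R^4)$ that obeys

$$d\Phi+\Omega\star\Phi-\Phi\star\pi(\Omega)=0\,.\tag{3.3}$$

The quadratic $\Omega$ acts by differential operators with polynomial coefficients, so this equation needs no prescription. Since $\mathbf E>0$, $\Phi$ is the positive-frequency half of the master field. The real master field is $\Phi+\pi(\Phi^\dagger)$. We understand this sum at the level of Taylor coefficients in Section 4, and as an operator in Section 5.

**Global solution.** Define the Hopf surface

$$\mathsf H=(\mathbb C^2\setminus0)/(\lambda\sim q\lambda)\cong S^1\times S^3\,.$$

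**Result I.** *Let $U\subset AdS_3$ be open, connected and non-empty. Every tempered Weyl zero-form on $U\times S^1$ extends uniquely to ExtBGM. The extension is a $C^\infty$ map into $\mathcal S'$, given by*

$$\Phi(x)=\mathcal W\big[(L(x)^{-1}\otimes L(x)^{-1})\psi\big]\,,\qquad q^2\psi(q\lambda)=\psi(\lambda)=\psi(-\lambda)\,.\tag{3.4}$$

*The map $\Phi\mapsto|\lambda|^2\psi$ is a bijection onto the even distributions on $\mathsf H$.*

To prove this, lift $\Phi$ to a connected component of the preimage of $U\times S^1$ in the universal cover. By (3.3), $L\Phi\,\pi(L)^{-1}$ has vanishing differential, so it equals $\hat\psi F$ for a constant even $\psi\in\mathcal S'$. By (2.3) and (2.5), periodicity in $\varphi$ is equivalent to $q^2\psi(q\lambda)=\psi(\lambda)$.

Conversely, for any such $\psi$, formula (3.4) is smooth on the entire cover, because $L$ is smooth and acts smoothly on $\mathcal S'$. It is periodic in $\varphi$, and evenness makes it periodic in $T$. This gives the extension. The same argument with $U=AdS_3$ gives its uniqueness.

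Finally, $|\lambda|^2\psi$ restricted to $\lambda\neq0$ descends to $\mathsf H$. By Appendix B(a) with $N=4$ and $d=-2$, every distribution on $\mathsf H$ comes from exactly one tempered $\psi$ obeying the scaling condition. This completes the proof.

**Modes.** We call the datum $\psi$ smooth or bounded if $|\lambda|^2\psi$ is so on $\mathsf H$. We also set

$$\|\psi\|^2=\int_{1\leq|\lambda|<q}d^4\lambda\,|\psi|^2\,,$$

where any other fundamental domain gives the same value. Fourier analysis on $S^1\times S^3$ yields the orthogonal basis

$$\psi_{\mu,h}=|\lambda|^{-2-2j+2i\mu}\,h(\lambda,\bar\lambda)\,,\qquad\mu\in\mathbb Z/\sqrt M\,,\quad j=0,1,2,\dots\tag{3.5}$$

Here $h$ runs over an orthogonal basis of harmonic polynomials of degree $2j$ on $\mathbb R^4$. The corresponding $\Phi$ is proportional to $e^{-i\mu\varphi}$. With $\nu=1+j-i\mu$ we have

$$\psi_{\mu,h}=\frac{2^{-\nu}}{\Gamma(\nu)}\int_0^\infty d\tau\,\tau^{\nu-1}\,h\,e^{-\tau|\lambda|^2/2}\,.\tag{3.6}$$

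This integral converges absolutely against test functions, so it commutes with $\mathcal W$ and with the metaplectic action.

**Poincaré frame.** For $\xi>0$, introduce the hermitian matrix

$$\mathbf x=-t+\vec x\cdot\vec\sigma=z\,(\sigma_2-X^0+X^r\varsigma_r)\,,\qquad z=x_2=e^\varphi/\xi\,.\tag{3.7}$$

Then $ds^2=(-dt^2+d\vec x^{\,2})/z^2$ and $\det\mathbf x=-e^{2\varphi}$. The black hole is thus the half $z>0$ of $\mathcal D=\{|\vec x|>|t|\}$, modulo $\mathbf x\sim e^\beta\mathbf x$. We show in Appendix A that, up to a smooth local Lorentz rotation of $Y$,

$$\Phi=\frac{2z}\pi\int d^4\lambda\,\psi(\lambda)\exp i\Big[\tfrac12\lambda^\dagger\mathbf x\lambda-2\sqrt z\,{\rm Re}\,\lambda^\dagger\sigma_2\eta+\eta^\dagger\sigma_2\eta\Big].\tag{3.8}$$

## 4. Fluctuations and resolution of the singularity

### 4.1 Component fields

**Result II.** *For smooth data, $\Phi$ is jointly smooth in $(x,Y)$ on $\xi\neq0$, and for the modes (3.5) it is entire in $Y$ there. For arbitrary data, the Taylor coefficients of $\Phi$ at $Y=0$ exist as distributions on ExtBGM and solve (3.3) without sources. The data describing consecutive black holes are related by the unitary map (4.2).*

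We establish these statements in turn.

**Away from the singularity.** Let $\psi$ be smooth and $\xi>0$. The integral (3.8) converges at $\lambda=0$, because $|\lambda|^{-2}$ is locally integrable. Since $\det\mathbf x\neq0$, the gradient of the phase is at least $c|\lambda|$ at large $\lambda$, locally uniformly in $(\mathbf x,Y)$. Moreover $\partial^\alpha\psi=O(|\lambda|^{-2-|\alpha|})$. Each integration by parts therefore gains a factor $|\lambda|^{-2}$, while each derivative in $\mathbf x$ or $Y$ costs at most $|\lambda|^2$. Hence $\Phi$ is smooth.

For a mode, insert (3.6) into (3.8). With $A=\frac12(\tau-i\mathbf x)$, the Gaussian integral over $\lambda$ is $\pi^2(\det A)^{-1}$ times $2j$ source derivatives of $\exp(J'A^{-1}J)$, where the sources $J,J'$ are linear in $Y$. Every term contains at least $j$ factors of $A^{-1}$, and $\|A^{-1}\|\leq c/(1+\tau)$ because $\mathbf x$ is hermitian and invertible. The $\tau$-integrand is thus $O(\tau^j(1+\tau)^{-j-2})$, locally uniformly in complex $Y$. Hence $\Phi$ is entire.

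**Transmission.** From (3.1), $L(\varphi,T+\pi)=e^{i\pi E}L(-\varphi,T)$ at fixed $X^r$. Also $e^{-i\pi\mathbf E}=-\mathcal F$, where $\mathcal F$ is the unitary Fourier transform on $\mathbb R^4$. Therefore

$$\Phi_\psi(\varphi,T+\pi,X^r)=\Phi_{-\mathcal F\psi}(-\varphi,T,X^r)\,.\tag{4.1}$$

Apply Hecke's identity $\mathcal F[he^{-\tau|\lambda|^2/2}]=(-1)^j\tau^{-2-2j}he^{-|\lambda|^2/2\tau}$ to (3.6). This gives

$$-\mathcal F\psi_{\mu,h}=(-1)^{j+1}\,4^{i\mu}\,\frac{\Gamma(1+j+i\mu)}{\Gamma(1+j-i\mu)}\;\psi_{-\mu,h}\,.\tag{4.2}$$

The coefficient is a phase, so the map is unitary for $\|\cdot\|$. The change of sign of $\mu$ only compensates for the reflection of $\varphi$ in (4.1). By Appendix B(b), $\mathcal F$ also preserves smooth data. The regularity statements above thus hold for $\xi<0$ as well.

**Across the singularity.** The norms $\|\mathbf E^m\cdot\|_{L^2}$ with $m\geq0$ define $\mathcal S$. Every element of $\mathcal S'$ has a finite norm for some $m<0$, and for $e^{-i\varphi\mathbf P}\psi$ this holds locally uniformly in $\varphi$. For a test function $f$ on ExtBGM and any $m\geq0$,

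$$\int dT\,f\,e^{-iT\mathbf E}=\mathbf E^{-m}\int dT\,\big((-i\partial_T)^mf\big)\,e^{-iT\mathbf E}\,.$$

The remaining factor in $L^{-1}\otimes L^{-1}$ preserves $\mathcal S$, and so does $\mathcal W$. Consequently $f\mapsto\int f\,\Phi$ is continuous from test functions to $\mathcal S(\mathbb R^4)$.

Its Taylor coefficients at $Y=0$ are therefore distributions on ExtBGM. Since $\Omega$ is smooth, they obey the component form of (3.3) everywhere. Furthermore, $e^{-iT\mathbf E}$ maps $\mathcal S'$ to $\mathcal S$ for ${\rm Im}\,T<0$. The component fields are thus boundary values, at $T-i0$, of functions holomorphic in $T$. This completes the proof of Result II.

**Example: the modes with $j=0$.** Take $\psi=|\lambda|^{-2+2i\mu}$, and set $\varpi=(1+ie^{-iT})/(1-ie^{-iT})$. The eigenvalues of $\mathbf x$ are $ie^\varphi\varpi^{\pm1}$. Diagonalizing $\mathbf x$ and integrating (3.8) radially, the scalar $C=\Phi|_{Y=0}$ becomes

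$$\begin{aligned}C&=2\pi z\,\Gamma(1+i\mu)\int_0^1d\alpha\,\Big[\tfrac{e^\varphi}2\big(\alpha\varpi^{-1}+(1-\alpha)\varpi\big)\Big]^{-1-i\mu}\\&=4\pi\,2^{i\mu}\,\Gamma(i\mu)\,\frac{e^{-i\mu\varphi}\sin(\mu\log\varpi)}{\sqrt{1+\rho^2}}\,.\end{aligned}\tag{4.3}$$

By holomorphy this holds for all $T$, with $\log\varpi=\log|\varpi|+\frac{i\pi}2{\rm sgn}\,\xi$. For $\mu\neq0$, the scalar oscillates infinitely often as $\xi\to0$.

The master field, by contrast, has a limit. At $T=\pi/2$ and $\rho=0$,

$$e^{-i\pi\mathbf E/2}e^{-\tau|\lambda|^2/2}=\frac{2}{(1+i\tau)^2}\exp\Big[-\frac{\tau+i}{2(1+i\tau)}|\lambda|^2\Big].$$

Applying $\mathcal W$ gives $\frac{4\pi}{i\tau}\exp(-|\eta_+|^2/\tau-\tau|\eta_-|^2)$, where $\eta_\pm$ are the components of $\eta$ with $\sigma_2=\pm1$. Then (3.6) yields

$$\Phi\big|_{T=\pi/2,\,\rho=0}=\frac{4\pi\,2^{i\mu}}{i\,\Gamma(1-i\mu)}\,e^{-i\mu\varphi}\left|\frac{\eta_-}{\eta_+}\right|^{i\mu}K_{i\mu}\big(2|\eta_+\eta_-|\big)\,.\tag{4.4}$$

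For $\mu\neq0$, the value of the master field at this point of the singularity is a bounded function of $Y$.

For $\mu=0$, the real part of (4.3) is $2\pi^2\,{\rm sgn}(\xi)/\sqrt{1+\rho^2}$. The same sign flip occurs in the matching rule of [10]. It shows that the uniqueness in Result I is a property of the tempered class: the smooth scalar $1/\sqrt{1+\rho^2}$ is a different continuation, and does not belong to that class.

**Analyticity in $Y$ must be lost.** At $\xi=0$ one has $\Omega_\varphi=\pm\frac i4(u^2-p^2)$, which is $\pi$-even. If $\Phi\propto e^{-i\mu\varphi}$, then (3.3) makes $\Phi$ an eigenfunction of $\frac12(u\cdot\partial_p+p\cdot\partial_u)$ with eigenvalue $\pm i\mu$. This vector field has only real eigenvalues on homogeneous polynomials. So, for $\mu\neq0$, the Taylor series of $\Phi$ at $Y=0$ vanishes whenever it exists. In particular, no non-zero tempered solution with $\mu\neq0$ is real-analytic in $Y$ above a point of the singularity.

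**The membrane modes.** The scalar fields of [4,5] are covered by Result I. Put $\vec k=\frac12\lambda^\dagger\vec\sigma\lambda$. With $\theta$ the overall phase of $\lambda$, we have

$$d^4\lambda=\frac{d^3k\,d\theta}{2|k|}\,,\qquad\tfrac12\lambda^\dagger\mathbf x\lambda=\vec k\cdot\vec x-|k|t\,.\tag{4.5}$$

For $\mu\neq0$, consider the data $\psi_\pm=(\pm k_1)_+^{-1+i\mu}$, defined by analytic continuation in the exponent. They are singular on the hypersurface $k_1=0$ of $\mathsf H$.

Let $\Delta^2=\xi^2-(X^2)^2>0$, and write $X^2=\xi\cos\vartheta$ and $\Delta=\xi\sin\vartheta$. The integral over $(k_2,k_3)$ in (3.8) is the three-dimensional Wightman function $2\pi e^{-|k_1|z\Delta}/(z\Delta)$. The remaining integral gives

$$C_\pm=4\pi\,\Gamma(i\mu)\,e^{-i\mu\varphi}\,\frac{e^{\pm\mu(\vartheta-\pi/2)}}{\Delta}\,.\tag{4.6}$$

Thus $e^{\pi\mu/2}C_++e^{-\pi\mu/2}C_-\propto e^{-i\mu\varphi}\cosh(\mu\vartheta)/\Delta$. This is the scalar of [5], where $\vartheta=\arcsin(\Delta/\xi)$. It is therefore the $Y=0$ component of a master field that is smooth on all of ExtBGM. Its membrane at $\Delta=0$ comes from the singularity of its datum.

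### 4.2 Completeness

**Metric-like fluctuations.** The Klein–Gordon and Bargmann–Wigner equations in (3.3) are conformally covariant [17]. In the Poincaré frame, the chiral spin-$s$ Weyl tensor is $z^{s+1}G_{A_1\dots A_{2s}}$, where

$$(\partial_t+\vec\sigma\cdot\vec\nabla)_A{}^B\,G_{BA_2\dots A_{2s}}=0\,,\qquad G(e^\beta\mathbf x)=e^{-(s+1)\beta}G(\mathbf x)\,.\tag{4.7}$$

For $s=0$, $G$ is real and the first equation is replaced by $\Box G=0$.

Let $\mathcal E_s$ be the space of smooth solutions of (4.7) on all of $\mathcal D$. These are the fluctuations that extend smoothly to the double of the black hole across its conformal boundary $z=0$. They include all solutions with smooth, compactly supported Cauchy data on the slice $T=0$ of the black hole and the usual reflecting boundary conditions, which are imposed by adding a mirror image.

The region $\mathcal D$ is the domain of dependence of $\{t=0,\ \vec x\neq0\}$. For $s\geq1$, an element of $\mathcal E_s$ is therefore fixed by $G_0=G|_{t=0}$. This is a complex, symmetric, traceless and divergence-free tensor of rank $s$ on $\mathbb R^3\setminus0$.

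Expanding (3.8) at $\eta=0$ in powers of $\bar\eta$, the real master field $\Phi+\pi(\Phi^\dagger)$ contains, up to a constant,

$$G=\int d^4\lambda\,\lambda_{A_1}\cdots\lambda_{A_{2s}}\Big(\psi\,e^{\frac i2\lambda^\dagger\mathbf x\lambda}+\bar\psi\,e^{-\frac i2\lambda^\dagger\mathbf x\lambda}\Big).\tag{4.8}$$

Only the components $\psi_{\pm2s}$ of charge $\pm2s$ under $\lambda\to e^{i\theta}\lambda$ contribute. For smooth data, the argument of Section 4.1 shows that $G\in\mathcal E_s$. Let $\mathcal E_s^0$ be the subspace obtained in this way.

**Result III.** *The map (4.8) is injective on smooth data of charges $\pm2s$, and*

$$\mathcal E_s=\mathcal E_s^0\oplus\mathcal C_s\,,\qquad\dim_{\mathbb C}\mathcal C_s=s^2\,,\tag{4.9}$$

*where the fields in $\mathcal C_s$ are independent of $\varphi$ and have all their unfolded components real-analytic on ExtBGM.*

Consider first $s=0$. The data $G$ and $\partial_tG$ at $t=0$ have degrees $-1$ and $-2$ under $\vec x\to e^\beta\vec x$, so they are locally integrable. Write $G|_{t=0}=\int d^3k\,e^{i\vec k\cdot\vec x}\,\widehat G$, and similarly for $\partial_tG$. By Appendix B(b), these transforms are smooth for $\vec k\neq0$ and have degrees $-2$ and $-1$. By (4.5), the unique solution of (4.8) is

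$$\psi_0=\frac1{2\pi}\big(|k|\widehat G+i\,\widehat{\partial_tG}\big)\,,$$

which is a smooth datum. Hence $\mathcal E_0=\mathcal E_0^0$.

For $s\geq1$, let $\lambda$ and $\lambda'$ be spinors lying over $\vec k$ and $-\vec k$. Then (4.8) reads

$$\widehat G_0(\vec k)=\frac{\pi}{|k|}\Big[\lambda^{2s}\,\psi_{-2s}(\lambda)+\lambda'^{\,2s}\,\overline{\psi_{2s}(\lambda')}\Big].\tag{4.10}$$

The spinors $\lambda^{2s}$ and $\lambda'^{\,2s}$ form a basis of the traceless tensors transverse to $\vec k$. Indeed, for $\vec k$ along the third axis, transversality reads $G_{12A_3\dots A_{2s}}=0$. So (4.10) is a bijection between smooth data and transverse tensors of degree $s-2$ that are smooth for $\vec k\neq0$.

By Appendix B, it follows that $G\in\mathcal E_s^0$ if and only if $G_0$ extends across $\vec x=0$ as a divergence-free distribution of degree $-s-1$. In Appendix C we show that this extension is unique when it exists, which gives injectivity. We also show there that the obstruction space has dimension $s^2$, and that it is spanned by fields regular on ExtBGM. This proves Result III.

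Every fluctuation in $\mathcal E_s$ therefore continues through the singularity: its $\mathcal E^0_s$ part by Result I, and its $\mathcal C_s$ part as an ordinary smooth field.

## 5. Star products and nonlinear completion

Smoothness in $\mathcal S'$ does not guarantee that master fields can be multiplied. We now show that they can.

**Result IV.** *For bounded data, $\Phi(x)$ is a bounded operator with $x$-independent norm, and the charges (5.2) are finite and independent of $x$. There is a subspace $\mathfrak A$ of smooth data, dense for $\|\cdot\|$, for which $\Phi(x)\in\mathcal M$ at every point of ExtBGM. Each $\psi\in\mathfrak A$ gives an exact solution of Vasiliev's equations on ExtBGM, valued in the associative algebra (5.5).*

**Boundedness and zero-form charges.** Suppose that $|\psi|\leq c/(|a|^2+|b|^2)$. Since

$$\int\frac{d^2b}{|b|\,(|a|^2+|b|^2)}=\frac{\pi^2}{|a|}\,,$$

Schur's test gives $\|\hat\psi\|_{\rm op}\leq\pi^2c$. The operators $L$, $F$ and $\pi(L)$ are unitary, so

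$$\|\Phi(x)\|_{\rm op}=\|\hat\psi\|_{\rm op}\leq\pi^2\sup_{\mathsf H}|\lambda|^2|\psi|\tag{5.1}$$

everywhere, including at $\xi=0$.

The scaling condition in (3.4) states that $\hat\psi$ commutes with $\gamma$. It forces ${\rm Tr}\,\Phi\Phi^\dagger=\int_{\mathbb R^4}|\psi|^2$ to be infinite unless $\psi=0$, so the ordinary trace must be replaced. Following [12], let $\Theta$ be an orthogonal projector whose conjugates $\Theta_k$ by the powers of the holonomy $L^{-1}\gamma L$ sum to one. Define

$$I_m={\rm Tr}\,\big[\Theta\,(\Phi\star\Phi^\dagger)^{m}\,\Theta\big]\,,\qquad m=1,2,\dots\tag{5.2}$$

This does not depend on $\Theta$. Indeed, $B=(\Phi\Phi^\dagger)^{m/2}$ is self-adjoint and commutes with the holonomy. For a second such projector $\Theta'$, the Hilbert–Schmidt norms obey

$$\|B\Theta\|^2=\sum_k\|\Theta'_kB\Theta\|^2=\sum_k\|\Theta'B\Theta_{-k}\|^2=\|B\Theta'\|^2\,.$$

Now choose $L\Theta L^{-1}$ to be multiplication by the indicator function of $1\leq|u|<q$. Since $\Phi\Phi^\dagger=L^{-1}\hat\psi\hat\psi^\dagger L$, the charges are independent of $x$, with

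$$I_1=\|\psi\|^2\,,\qquad I_m\leq\|\hat\psi\|_{\rm op}^{2m-2}\,\|\psi\|^2\,.\tag{5.3}$$

The norm preserved by the transmission map (4.2) is thus the lowest zero-form charge.

**A dense algebra.** Let $\mathcal S_0\subset\mathcal S(\mathbb R^2)$ be the closed subspace of functions that vanish to infinite order at the origin and have all moments equal to zero. It is invariant under dilatations and parity. For $f,g\in\mathcal S$, define the sum over images

$$[f|g]=\sum_{k\in\mathbb Z}\gamma^k|f\rangle\langle g|\gamma^{-k}\,,\qquad\psi(a,b)=\sum_kq^{2k}f(q^ka)\,\overline{g(q^kb)}\,.\tag{5.4}$$

The series for the kernel converges with all derivatives on $\lambda\neq0$, and obeys the scaling condition. Let $\mathfrak A$ be the span of the $[f|g]$ with $f,g\in\mathcal S_0$ of equal parity.

For $g\in\mathcal S_0$ and $h\in\mathcal S$, consider

$$\langle\gamma^kg,h\rangle=q^{-k}\int\overline{g(u)}\,h(q^{-k}u)\,d^2u=q^k\int\overline{g(q^ku)}\,h(u)\,d^2u\,.$$

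For every $m$, this is bounded by $q^{-m|k|}$ times a Schwartz seminorm of $h$. For $k>0$, Taylor expand $h$ in the first expression and use the vanishing moments. For $k<0$, use $|g(u)|\leq c_m|u|^m$ in the second.

Each seminorm of $\gamma^kf$ grows at most exponentially in $|k|$. Hence, for $f,g\in\mathcal S_0$, the operator $[f|g]$ maps $\mathcal S$ continuously into $\mathcal S_0$, and so does its adjoint $[g|f]$. Any $A\in\mathfrak A$ commutes with $\gamma$ and $\Pi$, so $A\,[f|g]=[Af|g]$. Thus $\mathfrak A$ is a $*$-subalgebra of $\mathcal M$, and $\Phi(x)=L^{-1}\hat\psi F\pi(L)$ lies in $\mathcal M$ for every $x$.

We prove density in three steps.

1. *$\mathcal S_0$ is dense in $L^2(\mathbb R^2)$.* In polar coordinates $u=(e^w,\alpha)$, it contains the Stieltjes functions $e^{il\alpha}e^{-w^2}\sin2\pi w$ for $l\in\mathbb Z$. Their moments vanish because $\int e^{mw-w^2}\sin(2\pi w)\,dw=0$ for every integer $m$. Dilatations translate $w$. The Fourier transform of $e^{w-w^2}\sin2\pi w$ is entire and not identically zero, so its translates span a dense subspace of $L^2(\mathbb R)$.

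2. *The sums (5.4) with $f,g\in C_c^\infty(\mathbb R^2\setminus0)$ span a dense subspace.* Undoing the sum over images, a datum $\psi$ orthogonal to all of them obeys $\int\psi(a,b)\overline{f(a)}g(b)=0$ for all such $f,g$. It therefore vanishes.

3. *Approximation.* In the same way, $\|[f|g]\|^2=\sum_k\langle f,\gamma^kf\rangle\overline{\langle g,\gamma^kg\rangle}$. Since $|\langle g,\gamma^kg\rangle|\leq q^{-|k|}\|g\|_{L^1}\|g\|_{L^\infty}$, we get $\|[f|g]\|\leq c(g)\|f\|_{L^2}$, and likewise with $f$ and $g$ exchanged. We may thus approximate first $f$ and then $g$ by elements of $\mathcal S_0$.

Projecting onto even kernels shows that $\mathfrak A$ is dense.

**Klein operators.** The automorphism $\pi$ reverses the sign of $E$, so it exchanges singletons and anti-singletons. We accommodate both by using $2\times2$ matrices over $\mathcal M$. This builds in the rule of [13] that projectors of opposite energy annihilate each other. Polynomials are embedded as $f\mapsto{\rm diag}(f,\pi f)$, and we set

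$$\kappa_y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\bar\kappa_{\bar y}=\Pi\,\kappa_y\,,\qquad A^\dagger=\mathsf g\,A^*\mathsf g\,,\qquad\mathsf g={\rm diag}(1,\Pi)\,.$$

Here $A^*$ is the ordinary matrix adjoint. Then $y^\dagger=\bar y$ and $\kappa_y^\dagger=\bar\kappa_{\bar y}$, and conjugation by the two Klein operators implements $\pi$ and $\bar\pi$.

Let $\mathcal Z$ be the algebra generated by $Z_1^{\pm1}$, $Z_2=2i\,\partial/\partial Z_1$ and the parity operator $\kappa_Z$, acting on Laurent polynomials in $Z_1$. Let $\bar{\mathcal Z}$ be its conjugate, with $Z_\alpha^\dagger=-\bar Z_{\dot\alpha}$ and $\kappa_Z^\dagger=\bar\kappa_Z$. We work in

$$\mathcal A={\rm Mat}_2(\mathcal M)\otimes\mathcal Z\otimes\bar{\mathcal Z}\,,\qquad\kappa=\kappa_y\kappa_Z\,,\qquad\pi={\rm Ad}\,\kappa\,.\tag{5.5}$$

**Exact solutions.** The bosonic Vasiliev equations [1], with parity phase $\theta_0$, read

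$$\begin{gathered}dW+W W=0\,,\qquad d\boldsymbol\Phi+W\boldsymbol\Phi-\boldsymbol\Phi\,\pi(W)=0\,,\qquad dS_\alpha+[W,S_\alpha]=0\,,\\ [S_1,S_2]=-2i\,(1-e^{i\theta_0}\boldsymbol\Phi\kappa)\,,\qquad\{S_\alpha,\boldsymbol\Phi\kappa\}=0\,,\qquad[S_\alpha,\bar S_{\dot\alpha}]=0\,.\end{gathered}\tag{5.6}$$

They are supplemented by their conjugates, by the reality conditions $W^\dagger=-W$, $\boldsymbol\Phi^\dagger=\pi(\boldsymbol\Phi)$, $\bar S=-S^\dagger$, and by $\pi\bar\pi(W,\boldsymbol\Phi,S)=(W,\boldsymbol\Phi,-S)$.

For $\psi\in\mathfrak A$, we use the axial form of the factorized ansatz [14]:

$$\begin{gathered}W={\rm diag}(\Omega,\pi\Omega)\,,\qquad\boldsymbol\Phi={\rm diag}(\Phi,\Phi^\dagger)\,,\qquad\Psi=\boldsymbol\Phi\kappa_y\,,\\ S_1=Z_1\,,\qquad S_2=Z_2+ie^{i\theta_0}\,\Psi\,Z_1^{-1}\kappa_Z\,.\end{gathered}\tag{5.7}$$

The first equation in (5.6) is the flatness of $\Omega$. The second consists of (3.3) and its adjoint. It implies $d\Psi+[W,\Psi]=0$, which gives the third.

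The fourth follows from $[Z_1,Z_2]=-2i$ and $[Z_1,Z_1^{-1}\kappa_Z]=2\kappa_Z$. The fifth holds because $\boldsymbol\Phi\kappa=\Psi\kappa_Z$, and $\kappa_Z$ anticommutes with $Z_\alpha$ and with $Z_1^{-1}\kappa_Z$.

Since $\Phi$ is even, it commutes with $\Pi$. This gives the reality condition on $\boldsymbol\Phi$ and the bosonic projection. It also gives $\Psi^\dagger=\Pi\Psi$, which commutes with $\Psi$ and so yields the last equation.

All fields in (5.7) are single-valued and smooth on ExtBGM, in the sense that they act smoothly on Schwartz vectors. This completes the proof of Result IV.

The solutions (5.7) are exact in a factorized gauge, in an algebra where $Z_1$ is invertible. We have not constructed the gauge transformation to the frame in which the one-form contains asymptotically Fronsdal fields. That construction is carried out at first order around $AdS_4$ in [14], and its nonlinear version on ExtBGM remains open.

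## Appendix A. The Poincaré frame

For real quadratic $Q$, the element $e^{i\tau Q}$ acts on phase space by the Hamiltonian flow of $Q$ for time $-\tau$. It therefore acts on the complex planes $\{p=-\mathbf xu\}$. The plane with $\mathbf x=\sigma_2$ is $\{y=0\}$, whose stabilizer in $Sp(4;\mathbb R)$ is the Lorentz group $SL(2;\mathbb C)$.

For $|T|<\pi/2$, the three factors of (3.1), taken from the right, act as

$$\sigma_2\mapsto\mathbf n=\frac{\sigma_2+X^r\varsigma_r}{\sqrt{1+\rho^2}}\mapsto\frac{\mathbf n\cos\frac T2-\sin\frac T2}{\cos\frac T2+\mathbf n\sin\frac T2}=\frac{\mathbf n-\sin T}{\cos T}\mapsto e^\varphi\,\frac{\mathbf n-\sin T}{\cos T}\,,$$

where we used $\mathbf n^2=1$. The result is (3.7).

Write $\mathbf x=\mathsf x+z\sigma_2$, with $\mathsf x$ real and symmetric. The element $L_{\rm P}=e^{-\frac i2u\cdot\mathsf xu}e^{i(\log z)P}$ also sends $\sigma_2$ to $\mathbf x$. Hence $L=L_{\rm P}\Lambda$, where $\Lambda$ is a smooth lift of a Lorentz transformation and $\pi(\Lambda)=\Lambda$. It is periodic in $\varphi$, because $L_{\rm P}(e^\beta\mathbf x)=\gamma L_{\rm P}(\mathbf x)$. Finally,

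$$(L_{\rm P}^{-1}\otimes L_{\rm P}^{-1})\psi=z^{-1}e^{\frac i{2z}\lambda^\dagger\mathsf x\lambda}\,\psi(\lambda/\sqrt z)\,.$$

Inserting this into (2.4) and rescaling $\lambda$ gives (3.8).

## Appendix B. Discretely homogeneous distributions

Fix $r>1$ and $d\in\mathbb R$, and let $D_df=r^{-d}f(r\,\cdot)$. We say that $f$ has degree $d$ if $D_df=f$. The following are discrete versions of standard facts on homogeneous distributions [18].

**(a)** *A distribution $f$ of degree $d$ on $\mathbb R^N\setminus0$ has a tempered extension $\tilde f$ such that $(D_d-1)\tilde f$ is a combination of derivatives of $\delta$ of order exactly $-N-d$. The extension is unique up to such a combination. In particular, for $d>-N$ there is exactly one extension of degree $d$.*

Choose $\chi\in C_c^\infty(\mathbb R^N\setminus0)$ with $\sum_k\chi(r^{-k}x)=1$ for $x\neq0$. Then

$$\langle f,\chi(r^{-k}\cdot)\,h\rangle=r^{k(N+d)}\langle f,\chi\,h(r^k\cdot)\rangle\,.$$

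The distribution $\chi f$ has finite order. The sum over $k\geq0$ therefore converges for $h\in\mathcal S$. The sum over $k<0$ converges if $h$ vanishes at the origin to an order greater than $-N-d$. Subtracting a cut-off Taylor polynomial from $h$ thus defines a tempered extension.

For this extension, $(D_d-1)\tilde f$ is supported at the origin. On derivatives of $\delta$ of order $m$, $D_d$ acts by the factor $r^{-d-N-m}$. All terms with $m\neq-N-d$ can therefore be removed, in exactly one way, by correcting $\tilde f$.

**(b)** *If $f$ has degree $d$ on $\mathbb R^N$ and is smooth away from the origin, then its Fourier transform has degree $-N-d$ and is smooth away from the origin.*

The degree follows by scaling. Split $f$ into a compactly supported part, whose transform is smooth, and a smooth part $f_1$ with $\partial^\alpha f_1=O(|x|^{d-|\alpha|})$. For each multi-index $\alpha'$, the function $\partial^\alpha(x^{\alpha'}f_1)$ is integrable once $|\alpha|$ is large. Hence $k^\alpha\partial^{\alpha'}\widehat f_1$ is continuous, which proves the claim.

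## Appendix C. The Coulomb-like modes

**Upper bound.** Let $s\geq1$. Denote by $V_{l,m}$ the space of symmetric traceless rank-$l$ tensors on $\mathbb R^3$ whose components are derivatives of $\delta$ of order exactly $m$. Its dimension is $\frac12(2l+1)(m+1)(m+2)$.

The divergence $V_{s,s-2}\to V_{s-1,s-1}$ is injective. To see this, Fourier transform an element of the kernel and contract its indices with a vector $v$. The result is a polynomial of bidegree $(s-2,s)$ in $(k,v)$ annihilated by $k\cdot\partial_v$. It is thus a highest-weight vector of weight $-2$ for the $\mathfrak{sl}(2)$ generated by $k\cdot\partial_v$ and $v\cdot\partial_k$, acting in a finite-dimensional module. Hence it vanishes.

Given $G\in\mathcal E_s$, extend $G_0$ by Appendix B(a), with $r=e^\beta$, so that $(D_{-s-1}-1)\tilde G_0=c\in V_{s,s-2}$. The source $\varrho={\rm div}\,\tilde G_0$ is supported at the origin and obeys

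$$(D_{-s-2}-1)\varrho={\rm div}\,c\,.$$

The left side has no term of order $s-1$, while the right side has only such terms. Both sides therefore vanish, which gives $c=0$ and $\varrho\in V_{s-1,s-1}$.

A divergence-free extension of degree $-s-1$ exists precisely when $\varrho\in{\rm div}\,V_{s,s-2}$, and it is then unique. Hence

$$\dim\mathcal E_s/\mathcal E^0_s\leq\tfrac12(2s-1)s(s+1)-\tfrac12(2s+1)(s-1)s=s^2\,.\tag{C.1}$$

**Lower bound.** The Lorentz group of $\mathcal D$ preserves $\mathcal E_s$. It also preserves $\mathcal E_s^0$, since it acts linearly on $\lambda$ in (4.8). The static field

$$G^{\rm C}_{i_1\dots i_s}=\partial_{i_1}\cdots\partial_{i_s}|\vec x|^{-1}$$

belongs to $\mathcal E_s$ and is invariant under rotations. It does not belong to $\mathcal E_s^0$. Otherwise its datum would be $SU(2)$-invariant, hence a function of $|\lambda|$, and could not carry charge $\pm2s$.

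Boost $G^{\rm C}$ to four-velocity $v$ and contract its indices with a fixed spinor. Up to a constant, the result is

$$\frac{(\ell\cdot v)^s}{\big((v\cdot x)^2-v^2x^2\big)^{s+1/2}}=\frac{(\ell\cdot v_\perp)^s}{(-x^2\,v_\perp^2)^{s+1/2}}\,.$$

Here $v_\perp$ is the part of $v$ orthogonal to $x$. The vector $\ell$ is the contraction of $x$ with the null chiral bivector of the spinor, so $\ell^2=\ell\cdot x=0$.

This expression is the Kelvin transform of a harmonic polynomial in the three variables $v_\perp$. It therefore solves the wave equation in $v$. Being homogeneous of degree $-s-1$, it has eigenvalue $s^2-1$ under the Laplacian of the unit hyperboloid, which represents the quadratic Casimir.

The class of $G^{\rm C}$ thus generates a non-zero, finite-dimensional Lorentz submodule of $\mathcal E_s/\mathcal E_s^0$ with a rotation-invariant vector and Casimir $s^2-1$. The irreducible modules with such a vector are the traceless symmetric tensors of rank $l$, with Casimir $l(l+2)$ and dimension $(l+1)^2$. Hence $l=s-1$, and (C.1) is an equality. We take $\mathcal C_s$ to be a complement of $\mathcal E_s^0$ spanned by fields obtained from $G^{\rm C}$ by acting with Lorentz generators.

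**Regularity.** The Killing one-form of the rotation in the $(X^2,X^3)$ plane is $(x_1dx_3-x_3dx_1)/z^2$. In the Poincaré frame, its exterior derivative has components proportional to $\epsilon_{ijk}x_k/z$. Its chiral part is therefore $\varkappa_{AB}\propto x_{AB}/z$, where $x_{AB}$ is the spinor form of $\vec x$. Since $|\vec x|/z=\sqrt{1+\rho^2}$,

$$z^{s+1}G^{\rm C}_{A_1\dots A_{2s}}\propto\frac{\varkappa_{(A_1A_2}\cdots\varkappa_{A_{2s-1}A_{2s})}}{\big(1+(X^2)^2+(X^3)^2\big)^{s+1/2}}\,.\tag{C.2}$$

This is real-analytic on all of $AdS_4$ and invariant under $P$. Weyl tensors of this cylindrically symmetric type were found in [19].

Three of the Lorentz generators of $\mathcal D$ are isometries of $AdS_4$. The other three are the gradients of $X^0$, $X^2$ and $X^3$. All six are analytic conformal Killing vectors of $AdS_4$ that commute with $P$. Every field in $\mathcal C_s$ is therefore analytic and $P$-invariant on $AdS_4$, together with all its covariant derivatives.

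Pull these fields back along the analytic map $(X^{0'},X^1)=(\xi\cosh\varphi,\xi\sinh\varphi)$, using the frame defined by $L$. The result is a $\varphi$-independent solution of the component form of (3.3) that is real-analytic on ExtBGM.
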